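\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sF}{\mathcal F}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The volume of an algebraically integrable foliated surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\sF)$ be an algebraically integrable foliated surface of general type whose general leaf has genus $g$. We prove that $\vol(\sF)\ge \exp\big(-C(\log g)^{3/4}\big)$ for an absolute constant $C$. It follows that the least volume in genus $g$ is $g^{o(1)}$. The main tool is a Margulis type lemma for families of curves, valid at a scale which is subpolynomial in the genus. As applications, we bound the modular invariants of fibrations, the volumes of foliations on irregular surfaces, and the orders of automorphism groups.
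\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how small the volume of a complex foliated surface of general type can be.

Let $\sF$ be a foliation on a smooth projective surface $S$. Its geometric genus and its volume are
$$p_g(\sF)=h^0(K_{\sF'}),\qquad \vol(\sF)=\limsup_{n\to\infty}\frac{h^0(nK_{\sF'})}{n^2/2},$$
where $(S',\sF')$ is a reduced model. One says that $\sF$ is of general type if $\vol(\sF)>0$. The volume is a rational number whose denominator is unbounded. Hacon--Langer \cite[Question 0.4]{HL21} and Cascini \cite[\S3]{Cas21} asked whether it has a positive lower bound.

The study of the canonical map by L\"u--Tan \cite{LT24} and L\"u \cite{Lu24} gives Noether type inequalities, which answer this question when $p_g(\sF)\ge2$. Guo--Hu--L\"u \cite{GHL26} proved that $\vol(\sF)\ge1/6$ when $p_g(\sF)\ge1$. These arguments start from a canonical form. Without one, the question is open even when $\sF$ is algebraically integrable, i.e., birationally induced by a fibration $f:S\to B$. In that case $f$ is non-isotrivial of genus $g\ge2$, and by \cite{LT24} the volume is the modular invariant
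$$\vol(\sF)=\kappa(f)=12\lambda(f)-\delta(f).$$
Pereira--Svaldi \cite{PS19} and, in every dimension, Han--Jiao--Li--Liu \cite{HJLL24} obtained lower bounds depending on the general leaf. For large $g$, the following explicit bounds are known.

\begin{theorem}\label{thm-known}
Let $f$ be a non-isotrivial fibration of genus $g\ge2$.
\begin{enumerate}[$(i)$]
\item {\rm(Guo--Hu--L\"u \cite{GHL26})} $\kappa(f)\ge1/\mathrm{lcm}(1,2,\dots,4g+2)$.
\item {\rm(Liu--Tan \cite{LiT22})} If $g\ge4$ and $\delta(f)>0$, then $\kappa(f)\ge\frac{g-1}{4g^2(2g+1)}$.
\item {\rm(L\"u--Zhang \cite{LZ26})} If $f$ is hyperelliptic, then $\kappa(f)\ge1/15$.
\end{enumerate}
\end{theorem}

Our main result needs no assumption on the fibration, and its bound decays more slowly than any negative power of $g$.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ with the following property. If $\sF$ is an algebraically integrable foliation of general type on a smooth projective surface, with general leaf of genus $g$, then
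\begin{equation}\label{eq-main}
\vol(\sF)\ \ge\ \exp\big(-C(\log g)^{3/4}\big).
\end{equation}
\end{theorem}

The second example in \cite[\S4.3]{Lu24} gives foliations of volume $4$ with leaves of any genus $g\ge4$. Hence the least volume $v(g)$ in genus $g$ satisfies
$$\lim_{g\to\infty}\frac{\log v(g)}{\log g}=0.$$

\begin{corollary}\label{cor-main}
Write $\epsilon(g)$ for the right hand side of \eqref{eq-main}.
\begin{enumerate}[$(i)$]
\item Every non-isotrivial fibration of genus $g\ge2$ has $\lambda(f)\ge\epsilon(g)/12$.
\item Let $\sF$ be any foliation of general type on an irregular surface. Then either $\vol(\sF)\ge1/6$, or the Albanese map is a fibration of genus $g\ge 2$ and $\vol(\sF)\ge\epsilon(g)$.
\item Let $\sF$ be as in Theorem \ref{thm-main}. A finite group of birational automorphisms of $\sF$ which acts faithfully on the curve of leaves has order at most $\vol(\sF)/\epsilon(g)$.
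\end{enumerate}
\end{corollary}

\begin{remark}
We do not obtain a bound independent of $g$, so the question of Hacon--Langer and Cascini remains open. The genus enters our estimates only through the area of a fibre, in Lemma \ref{lem-loops}(i).
\end{remark}

The proof uses no linear system $|nK_{\sF}|$. We put on the total space a metric, hyperbolic along the fibres, whose volume is $O(\kappa\log g)$. The key result, Theorem \ref{thm-margulis}, says that the fibres cannot collapse in two independent directions. It plays the role of the Margulis lemma. To prove it, we encode the geodesic loops of length $O(\log g)$ in a rapidly oscillating function on the circle at infinity, which is almost invariant under short monodromies. We then lower its frequency by repeatedly taking the modulus of a windowed Fourier transform, a device borrowed from Mallat's scattering transform \cite{Mal12}.

On the other hand, modulo $\frac12\Z$ the number $\kappa$ is a sum of rotation angles of local monodromies. If $\kappa$ is very small, the centres of these rotations lie on surfaces of very small area. We deduce that the sum of the angles is within $\kappa/2$ of $\frac12\Z$, which is absurd.

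Section \ref{sec-pre} introduces the metric and the rotation numbers. Section \ref{sec-margulis} proves the non-collapsing theorem. Section \ref{sec-rot} studies the monodromies which are close to rotations. Theorem \ref{thm-main} and Corollary \ref{cor-main} are proved in Section \ref{sec-proof}.

\section{Preliminary}\label{sec-pre}

Fix a non-isotrivial fibration $f:S\to B$ of genus $g\ge2$, and put $\kappa=\kappa(f)>0$. The letters $C,c$ denote positive absolute constants. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. With $L_0$ a large absolute constant, set
$$L=\max\{L_0,\log(4\pi g)\},\qquad \Lambda=\exp(L^{3/4}).$$
Thus the fibres have hyperbolic area at most $e^L$, and our aim is $\kappa\ge\Lambda^{-C}$. Derivatives of Lipschitz maps are taken almost everywhere; the estimates obtained by integrating them hold everywhere by continuity.

\subsection{The volume modulo $\frac12\Z$}

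Let $B'\to B$ be a Galois cover, with group $Q$, over which $f$ has a stable model $\sX\to B'$. Then $Q$ acts on $\sX$, and $\kappa=\omega^2/|Q|$ for the relative dualizing sheaf $\omega$.

Let $p\in\sX$ be a smooth point of its fibre. Its stabilizer $Q_p$ is cyclic, say of order $n$. The generator acting on the tangent line of $B'$ by $e^{2\pi i/n}$ acts on the tangent line of the fibre by some $e^{2\pi i\theta_p}$. Only finitely many of the $\theta_p\in\R/\Z$ are non-zero.

\begin{lemma}\label{lem-cong}
$\kappa\equiv\pm\sum\theta_p \pmod{\frac12\Z}$, the sum being over the $Q$-orbits.
\end{lemma}

\begin{proof}
Let $M$ be the pull-back of a sufficiently ample line bundle on $\sX/Q$. Stabilizers act trivially on $\omega$ outside a finite set, so $M\cdot\omega/|Q|\in\Z$. Let $D$ be the divisor of a general invariant section of $M\otimes\omega^{-1}$. It is reduced and horizontal. It passes through each $p$ with $\theta_p\ne0$, and there it is smooth and transverse to the fibre.

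Now $\omega\cdot D/|Q|$ is the degree of an orbifold line bundle on the normalization of $D/Q$. Modulo $\Z$, it is therefore the sum of its local characters. These are $\mp\theta_p$ at the points $p$. At the nodes they lie in $\frac12\Z$, since there the stabilizers act on $\omega$ by $\pm1$. The lemma follows from $\omega=M-D$.
\end{proof}

\subsection{A metric on the total space}

Remove from $B$ the critical values of $f$ and the branch points of $B'$. Call the result $B^\circ$, and put $X=f^{-1}(B^\circ)$. The fibres carry their hyperbolic metrics, with area form $dA$. Let $Y\to X$ be the bundle of their unit tangent vectors, which we call \emph{frames}. A frame determines a uniformization of its fibre by the unit disc $\D$. We write $r(z)=\dist(0,z)$, where $\dist$ is the hyperbolic distance.

The group $G=\mathrm{Aut}(\D)$, with Lie algebra $\mathfrak g$, acts on $Y$ on the right. We denote by $k_b$ the rotation of angle $b$, and by $|h|$ the distance from $h$ to $1$ in a left-invariant metric. For two frames in the universal cover of one fibre, $\dist(y,yh)=|h|$.

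Along a path in $Y$, the circles at infinity are canonically identified. Hence a tangent vector $v$ of $Y$ gives a vector field $V(\theta)\partial_\theta$ on $\partial\D$. Write
$$V=a_0+2\,\mathrm{Im}\sum_{j\ge1}a_je^{ij\theta},\qquad P(z)=\sum_{j\ge1}a_jz^{j+1},$$
\begin{equation}\label{eq-Z}
Z=ia_0z+P-z^2\overline P-z(1-|z|^2)\overline{P'}-\tfrac12(1-|z|^2)^2\overline{P''}.
\end{equation}
The field $Z$ extends $V$, and $\bar\partial Z=\mu:=-\frac12(1-|z|^2)^2\overline{P'''}$. We use two classical facts.
\begin{itemize}
\item $\mu$ is the harmonic Beltrami differential of the deformation, and $Z$ is the velocity of a connection on $X\to B^\circ$, the \emph{horizontal transport} \cite{Ahl61,Wol86}.
\item The Weil--Petersson area $\int_{B^\circ}\int_{\text{fibre}}|\mu|^2dA$ is an absolute constant times $\kappa$ \cite{Wol86,Wol90}.
\end{itemize}
We call $v$ \emph{horizontal} if $a_0=a_1=0$; this lifts the transport to frames. In that case $Z(0)=\partial Z(0)=0$, so the transport preserves area.

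Define a continuous metric on $Y$ by
$$|v|^2=a_0^2+\sum_{j\ge1}j^{2-1/L}|a_j|^2 .$$
It descends to $X$, where it is a fixed multiple of the hyperbolic metric along the fibres. Let $d$ be the path distance on $Y$ or $X$. Points of the universal cover of a fibre are replaced by their images when $d$ is evaluated. The length of horizontal lifts at $x\in X$ is a conformal density $\sigma(x)$ on the base.

\begin{lemma}\label{lem-metric}
\begin{enumerate}[$(i)$]
\item $|\mu|\lesssim\sigma$ and $\int_X\sigma^2dA\lesssim L\kappa$. Along a fibre, $\sigma(x')\lesssim e^{\dist(x,x')}\sigma(x)$.
\item $\|V\|_\infty\lesssim|v|$, and $h\in G$ acts on $Y$ with Lipschitz constant $Ce^{C|h|}$.
\item Let $|h|\lesssim1$. Transport $y$ and $yh$ horizontally over the same path, and suppose that the path of $y$ has length $\ell\le c$. Then the resulting frames $y'$ and $y'h'$ satisfy $|h^{-1}h'|\lesssim\ell|h|$.
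\end{enumerate}
\end{lemma}

\begin{proof}
Expanding in power series gives $\sigma^2\approx\int_\D|\mu|^2e^{-(1+1/L)r}dA$. The kernel is symmetric and has mass $O(L)$, which gives (i). Up to constants, $|v|$ is the Sobolev norm of $V$ of order $1-\frac1{2L}$. The action of $h$ replaces $V$ by $h^*V$, which gives (ii). This replacement changes $a_0$ and $a_1$ by $O(|h|\,\|V\|_\infty)$, which gives (iii).
\end{proof}

\subsection{Rotation numbers}

The circles at infinity form a flat circle bundle on $X$. So a loop $\gamma$ in $X$ has a rotation number $\rot\gamma\in\R/\Z$. If $\gamma$ lifts to a path of length $\ell$ from $y$ to $yk_b$, then by Lemma \ref{lem-metric}(ii), with the appropriate sign convention,
\begin{equation}\label{eq-rot}
\rot\gamma=b/2\pi+O(\ell).
\end{equation}
We need an infinitesimal form of the Milnor--Wood inequality \cite{Woo71}. For measures, $\|\cdot\|$ denotes the total variation.

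\begin{lemma}\label{lem-MW}
Let $\Sigma$ be a compact oriented Riemannian surface with a flat oriented circle bundle. Let $\nu$ be a family of probability measures on the fibres. Suppose that, locally, $\nu$ is supported on finitely many flat sections and has Lipschitz masses. Put $\ell_\gamma=\int_\gamma\|d\nu\|$ for each boundary loop $\gamma$. Then
$$\dist\Big(\sum_\gamma\rot\gamma,\ \Z\Big)\lesssim\int_\Sigma\|d\nu\|^2+\sum_\gamma\ell_\gamma .$$
If $\ell_\gamma\le1$ and $\|\gamma^j_*\nu-\nu\|\le\beta$ for $0\le j\le n$ at some point of $\gamma$, then the term $\ell_\gamma$ may be replaced by $1/n+(\beta+\ell_\gamma)\ell_\gamma$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a distribution function of $\nu$ on the universal cover of the circle. The choices of $\Psi$ modulo $\Z$ form a principal $\R/\Z$-bundle, with the connection $\sum_\xi\nu(\xi)\,d\Psi(\xi)$. The function $\xi\mapsto d\Psi(\xi)$ has oscillation at most $\|d\nu\|$, and $\sum_\xi d\nu(\xi)=0$. Hence the curvature $\sum d\nu(\xi)\wedge d\Psi(\xi)$ is $O(\|\partial_1\nu\|\,\|\partial_2\nu\|)$. Moreover a parallel $\Psi$ changes by at most $\ell_\gamma$ along $\gamma$, uniformly in $\xi$. Iterating $\gamma$, we see that its holonomy differs from $\rot\gamma$ by at most $\ell_\gamma$. Stokes' formula proves the first assertion.

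For the second, put $\bar\nu=\frac1n\sum_{0\le j<n}\gamma^j_*\nu$. The segment from $\bar\nu$ to $\gamma_*\bar\nu$ defines a family $\nu'$ along $\gamma$. It has length at most $2/n$, and $\|\nu'-\nu\|\lesssim\beta+\ell_\gamma$. Attach a collar to $\gamma$ and interpolate linearly from $\nu$ to $\nu'$. The curvature of the collar contributes $O\big((\beta+\ell_\gamma)(\ell_\gamma+1/n)\big)$.
\end{proof}

\section{The fibres do not collapse}\label{sec-margulis}

In this section we prove the following theorem. It requires no assumption on $\kappa$.

\begin{theorem}\label{thm-margulis}
For every $y\in Y$ and every two-dimensional subspace $\mathfrak p\subset\mathfrak g$, there is $v\in\mathfrak p$ with $|v|\le1$ and $d(y,ye^v)\ge1/\Lambda$.
\end{theorem}

\subsection{A family of geodesic loops}

Let $i(x)$ be the length of the shortest geodesic loop at $x$ in its fibre. Fix a small absolute constant $c_*$, and take a frame over a point with $i>c_*$. Let $\Gamma\subset G$ be the corresponding Fuchsian group, and put
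$$p(z)=e^{-2r(z)}\Big/\sum_{\beta\in\Gamma}e^{-2r(\beta z)} .$$
Then $\sum_\beta p(\beta z)=1$, and $\log p$ is $4$-Lipschitz. For $1\ne\alpha\in\Gamma$, let $z_\alpha$ be the midpoint of $[0,\alpha0]$. Set
$$\theta_\alpha=\arg z_\alpha,\qquad\lambda_\alpha=e^{-r(z_\alpha)},\qquad w_\alpha=\chi_0\big(\log(C_1Lp(z_\alpha))\big)\,\chi_0\big(2L-r(z_\alpha)\big).$$
Here $C_1$ is a large absolute constant, and $\chi_0:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Sums over $\alpha$ are restricted to $w_\alpha\neq0$.

\begin{lemma}\label{lem-loops}
\begin{enumerate}[$(i)$]
\item $\sum_{w_\alpha=1}\lambda_\alpha\ge c$.
\item A disc of radius one contains $O(L)$ points $z_\alpha$ with $w_\alpha\ne0$.
\item For a tangent vector $v$ of $Y$, put
$$e_\alpha=|\partial_vw_\alpha|+|\partial_v\log\lambda_\alpha|+\lambda_\alpha^{-1}\sup_{|\theta-\theta_\alpha|\le\lambda_\alpha}|\partial_v\theta_\alpha-V(\theta)|.$$
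Then $\sum\lambda_\alpha e_\alpha^2\le L^C|v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Dirichlet domain $\Delta$ at $0$ has area at most $e^L$. So the rays from $0$ leave it before time $2L$, except for a set of directions of measure $O(e^{-L})$. Since $r(z)\le r(\beta z)$ on $\Delta$, unfolding gives
$$\int_{\Delta\cap\{r\le2L\}}p^{-1}e^{-r}dA\le\int_\D e^{\min(r,2L)-2r}dA\lesssim L .$$
Also $p\gtrsim1$ for $r\le2$. Hence for half of the directions, the ray leaves $\Delta$ before time $2L$, and $p\gtrsim1/L$ until it leaves. It exits through the bisector of some $[0,\alpha0]$. The point $z_\alpha$ is the right-angled vertex of a triangle with this segment as hypotenuse, so it lies at bounded distance from the segment. Thus $w_\alpha=1$, and the direction is within $O(\lambda_\alpha)$ of $\theta_\alpha$.

(ii) We have $r(\alpha^{-1}z_\alpha)=r(z_\alpha)$. So $p(\alpha^{-1}z)\gtrsim1/L$ for $z$ within distance one of $z_\alpha$. Now use $\sum_\beta p(\beta z)=1$.

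(iii) We may assume $a_0=0$. Put
$$e(z)^2=\int_\D|P'(\zeta)|^2\exp\big(-\tfrac32\dist(\zeta,[0,z])\big)\,dA(\zeta).$$
The mean of $|P'|^2$ on $\{r=s\}$ is $O(e^{s/L}|v|^2)$. If $r(\zeta)=s$, the mean of the kernel over $z\in\{r=t\}$ is $O(e^{-\min(s,t)-\frac32(s-t)_+})$. Therefore
\begin{equation}\label{eq-mean}
\text{the mean of $e^2$ on $\{r=t\}$ is }O\big((1+t)e^{t/L}|v|^2\big).
\end{equation}
By Cauchy's estimates, $|P'|$, $|\mu|$ and $|\nabla\mu|$ are $O(e(z))$ near $[0,z]$. In the shadow of a bounded disc about $z$ we have $|P'(\zeta)|\lesssim e^{\frac34(r(\zeta)-r(z))}e(z)$. This has two consequences. First, by \eqref{eq-Z},
$$|V(\theta)-\mathrm{Im}(Z(z)/z)|\lesssim e^{-r(z)}e(z)\quad\text{if } r(z)\gtrsim 1,\ |\theta-\arg z|\le e^{-r(z)}.$$
Second, by the first variation of length, the derivative of $r$ along the horizontal transport is $O\big((1+r(z))e(z)\big)$ in $C^1$ near $z$.

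The point $z_\alpha$ is the minimum of $\cosh r(z)+\cosh r(\alpha^{-1}z)$, whose Hessian is its value times the metric. So the velocity of $z_\alpha$ relative to the transport is $O\big(Le(z_\alpha)+Le(\alpha^{-1}z_\alpha)\big)$. Differentiating $\log p$, and using $p(z_\alpha)=p(\alpha^{-1}z_\alpha)\gtrsim1/L$, we obtain
$$e_\alpha^2\le L^C\sum_\beta p(\beta z_\alpha)\,(1+r(\beta z_\alpha))^2\,e(\beta z_\alpha)^2 .$$
The logarithm of the right hand side is Lipschitz in $z_\alpha$. Hence by (ii),
$$\sum\lambda_\alpha e_\alpha^2\le L^C\int_{r\le2L+2}e^{-r(z)}p(z)\sum_\beta p(\beta z)(1+r(\beta z))^2e(\beta z)^2dA(z).$$
For $\zeta=\beta z$ we have $p(\zeta)\le\min(1,e^{2r(z)-2r(\zeta)})$. Thus $e^{-r(z)}p(\zeta)\le e^{-r(\zeta)-(r(\zeta)-2L-2)_+}$. Change the variable to $\zeta$ and use $\sum_\beta p(\beta^{-1}\zeta)=1$. By \eqref{eq-mean}, the integral is $O(L^4|v|^2)$.
\end{proof}

Let $\nu_x$ be the probability measure on the circle at infinity which is proportional to $\sum w_\alpha\lambda_\alpha\delta_{\alpha^+}$. Here $\alpha^+$ is the attracting fixed point of $\alpha$, which is a flat section. By (ii), $\sum\lambda_\alpha\lesssim L^2$. So the lemma and the Cauchy--Schwarz inequality give
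\begin{equation}\label{eq-nu}
\|\partial_v\nu_x\|\le L^C|v|\qquad\text{on }\{i>c_*\}.
\end{equation}

\subsection{Lowering the frequency}

Until the end of this section, assume that Theorem \ref{thm-margulis} fails for $\mathfrak p$ and a frame $y_0$ over $x_0$.

\begin{lemma}\label{lem-inj}
There is $R\ge c\log\Lambda$ such that $i>R$ at all points within $d$-distance $1/\Lambda$ of $x_0$, or within hyperbolic distance $1$ of $x_0$.
\end{lemma}

\begin{proof}
The map $(v,v')\mapsto e^ve^{v'}0$ on $\mathfrak p\times \mathfrak p$ is a submersion at some point with $|v|,|v'|<1$. By compactness of the space of planes $\mathfrak p$, there is a hyperbolic disc of radius $c$, at bounded distance from $x_0$, on which $d(x_0,\cdot)\lesssim1/\Lambda$.

Put $I=1+i(x_0)$ and $u=\log\sinh(i/2)$. By Lemma \ref{lem-metric}(i), $|\partial_vu|\lesssim e^{Ci}|v|$. By the collar lemma, at most $e^{CI}$ elements of $\Gamma$ realize $i$ on our disc. So one of them does so on a set of area $e^{-CI}$. On that set, $u$ is a constant plus $\log\cosh$ of the distance to an axis. Hence $u$ oscillates by at least $e^{-CI}$. It follows that $e^{CI}\ge\Lambda$. The bound on $\partial_vu$ now gives the lemma.
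\end{proof}

A \emph{signal} assigns to each frame $y$ over $\{i>R\}$ a function $\varphi_y(\theta)$ on the circle, with values in a fixed separable real Hilbert space $L^2(\Omega)$. We require it to be locally Lipschitz in $(y,\theta)$ and equivariant under rotations of $y$. Put $D_v\varphi=\partial_v\varphi+V\partial_\theta\varphi$. The signal has \emph{type} $(A,H,T)$ if
$$\sup_\theta|\varphi_y|\le A,\qquad\|\partial_\theta\varphi_y\|\le H,\qquad\|D_v\varphi\|\le T|v|$$
everywhere. Here $\|\cdot\|$ is the $L^2$-norm in all variables except $y$. Set
$$J=\lceil L^{1/3}\rceil,\qquad U=L^J,\qquad N=U^{100J}.$$
Thus $N=\Lambda^{o(1)}$ as $L\to\infty$. Let $\Pi_N$ be the projection onto the frequencies $|n|<N$, and put $\sE(\varphi)=\|(1-\Pi_N)\varphi_{y_0}\|^2$.

\begin{lemma}\label{lem-start}
There is a signal of type $(CL^2,e^{3L},L^C)$ with $\sE\ge cL^{-5}$.
\end{lemma}

\begin{proof}
Take a smooth bump function $\chi_1\ge0$ supported in $[-1,1]$, and put
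$$\varphi=\sum w_\alpha\,\chi_1\big(L^5(\theta-\theta_\alpha)/\lambda_\alpha\big).$$
By Lemma \ref{lem-loops}(ii), each $\theta$ lies in $O(L^2)$ of the supports. Together with $\lambda_\alpha\gtrsim e^{-2L}$ and Lemma \ref{lem-loops}(iii), this gives the type. By Lemma \ref{lem-loops}(i), $\|\varphi\|^2\gtrsim L^{-5}$. On the other hand $\lambda_\alpha\le e^{-R/2}\le1/N$. So by Lemma \ref{lem-loops}(ii), the mean of $\varphi$ on any arc of length $1/N$ is $O(L^{-3})$. Convolving with a Fej\'er kernel gives $\|\Pi_N\varphi\|^2\lesssim L^{-6}$.
\end{proof}

\begin{lemma}\label{lem-descent}
Let $\varphi$ be a signal of type $(A,H,T)$, where
$$1\le A\le U,\qquad H\le e^{3L},\qquad U\le T\le U^{30J},\qquad\sE(\varphi)\ge1/U.$$
Put $q=U^{20}T$. Then there is a signal $\psi$ of type $C\sqrt L\cdot(A,\ H/q+A,\ qA)$ with $\sE(\psi)\ge c\,\sE(\varphi)$.
\end{lemma}

\begin{proof}
Let $\rho$ run over the $O(L)$ numbers $2\pi2^{-k}$ in $[e^{-4L},2q/N]$. Note that $\rho\le1/q$. Put
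$$\Phi(\theta,\rho,\xi)=\int_\R\varphi(\theta+\rho u)\,e^{-i\xi u-u^2/2}du,\qquad\psi=\chi_2(\xi/q)\,|\Phi|.$$
Here $\chi_2$ is a smooth cutoff, supported in $[\frac14,8]$ and equal to $1$ on $[\frac12,4]$. The modulus is taken separately at each point of $\Omega$. The new measure space is $\Omega\times\{\rho\}\times\R_\xi$.

\emph{Step 1: the type of $\psi$.} Plancherel's formula in $\xi$ bounds $\psi$ and $\partial_\xi\psi$ by $C\sqrt LA$ at each $\theta$.

Next, $|\partial_\theta|\Phi||\le|(\partial_\theta-i\xi/\rho)\Phi|$. On $e^{in\theta}$, this operation is a multiplier of size $\rho^{-1}|n\rho-\xi|e^{-(\xi-n\rho)^2/2}$. Its $L^2$-norm on $[q/4,8q]$ is $O(|n|/q)$ if $|n|\rho\ge q/8$, and $O(1)$ otherwise. This gives the second bound.

For the third, remove from $V$ the frequencies above $e^{20L}$. This changes $V$ by $O(e^{-9L}|v|)$ uniformly, which is harmless since $H\le e^{3L}$. The truncated field has $\|V'\|\lesssim|v|$. After an integration by parts, $D_v\Phi$ is the transform of $D_v\varphi$ plus
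\begin{equation}\label{eq-comm}
\int\varphi(\theta+\rho u)\Big[V'(\theta+\rho u)-(i\xi+u)\frac{V(\theta+\rho u)-V(\theta)}{\rho}\Big]e^{-i\xi u-u^2/2}du .
\end{equation}
By Plancherel's formula, this has norm $O(qA|v|)$ on $|\xi|\le8q$ for each $\rho$.

\emph{Step 2: almost invariance.} If $v$ is tangent to a $G$-orbit, then $V$ is a trigonometric polynomial of degree one. In that case \eqref{eq-comm} equals $V'(\theta)\,\xi\partial_\xi\Phi$ up to a term of norm $O(A|v|)$. Define the measure preserving map $\hat h(\theta,\xi)=(h\theta,\xi/h'(\theta))$. From now on write $\psi$ for $\psi_{y_0}$. Integration gives, for $|h|\le c$,
\begin{equation}\label{eq-cov}
\|\psi_{y_0h}-\psi\circ\hat h\|\lesssim\sqrt L\,T|h|.
\end{equation}
Put $t=U^{-10}/T$, and take $h=e^v$ with $v\in\mathfrak p$ and $|v|\le t$. Write $\Pi=\Pi_{N^2}$. The identity $V\partial_\theta\psi=\partial_\theta(V\psi)-V'\psi$, with $V$ truncated as above, shows that $y\mapsto\Pi\psi_y$ is $N^3$-Lipschitz along paths. By our assumption on $\mathfrak p$, it follows that $\|\Pi(\psi_{y_0h}-\psi)\|\le N^3/\Lambda$. Moreover, the $\theta$-derivative of $(\Pi_N\psi)\circ\hat h$ has norm $O(N\sqrt LA)$. So $\|(1-\Pi)(\psi\circ\hat h)\|\le\sE(\psi)^{1/2}+U^{-2}$. With \eqref{eq-cov}, these estimates give
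\begin{equation}\label{eq-inv}
\|\psi\circ\hat h-\psi\|^2\lesssim\sE(\psi)+U^{-4}.
\end{equation}

\emph{Step 3: the variance on cells.} For each $\rho$, consider the cells
$$\Box=[k\rho,(k+1)\rho]\times[m,m+1]\subset\{(\theta,\xi):q/2\le\xi\le4q\},\qquad k,m\in\Z.$$
The determinant of the map $\mathfrak p\to\R^2$, $v\mapsto(V(\theta),V'(\theta))$, is the bracket of an orthonormal basis of $\mathfrak p$. It is a trigonometric polynomial of degree one and of norm $\gtrsim1$. Call a cell \emph{good} if the absolute value of this determinant is at least $U^{-8}$ on it. The other cells lie over a set of $\theta$ of measure $O(U^{-4})$. So they contribute $O(LU^{-2})$ to $\|\psi\|^2$.

In the coordinates $(\theta,\log\xi)$, a cell has diameter $O(1/q)\ll U^{-8}t$. Also $t\ll U^{-8}$. Let $\zeta,\zeta'$ lie in one good cell. By the inverse function theorem, the images of the uniform measure on $\{|v|\le t\}$ under $v\mapsto\hat h\zeta$ and $v\mapsto\hat h\zeta'$ share a definite proportion of their mass. Hence $|\psi(\zeta)-\psi(\zeta')|^2$ is at most a constant times the average over $v$ of
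$$|\psi(\hat h\zeta)-\psi(\zeta)|^2+|\psi(\hat h\zeta')-\psi(\zeta')|^2.$$
Let $\psi_\Box$ be the mean of $\psi$ on $\Box$. By \eqref{eq-inv},
\begin{equation}\label{eq-var}
\sum_{\Box\text{ good}}\int_\Box|\psi-\psi_\Box|^2\lesssim\sE(\psi)+U^{-4}.
\end{equation}

\emph{Step 4: $\psi$ is nowhere close to a constant.} At almost every point of $\Omega$, we have $|\Phi(\rho s,\rho,\xi)|=e^{-\xi^2/2}|F(s-i\xi)|$ with $F$ entire. This class of functions of $(s,\xi)$ is invariant under translations. On a unit square, the variance of such a function is at least $c$ times its mean square. Indeed, otherwise Montel's theorem would give a holomorphic $F$ with $\log|F|=\xi^2/2$, which is not harmonic. Therefore $\int_\Box|\psi|^2\lesssim\int_\Box|\psi-\psi_\Box|^2$.

Finally, for each $n\in[N,e^{4L}]$ there is a $\rho$ with $n\rho\in[q,2q]$. As $\varphi$ is real, it follows that $\sum_\Box\int_\Box|\psi|^2\gtrsim\sE(\varphi)-H^2e^{-8L}$. Combining this with \eqref{eq-var}, we get $\sE(\varphi)\lesssim\sE(\psi)+LU^{-2}$. This proves the lemma, since $\sE(\varphi)\ge1/U$.
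\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-margulis}]
Start from the signal of Lemma \ref{lem-start}, and apply Lemma \ref{lem-descent} $J$ times. At stage $j$ we have
$$A_j\le(C\sqrt L)^jCL^2\le U,\qquad \sE_j\ge c^{j+1}L^{-5}\ge1/U,$$
and we may take $T_j=U^{30(j+1)}$. Then $H_{j+1}\le U^{-30(j+1)}H_j+U^2$. Since $U^{J^2}\ge L^L$, we obtain $H_J\lesssim U^2$. Hence $\sE_J\le H_J^2/N^2<1/U$, a contradiction.
\end{proof}

\section{Monodromies close to rotations}\label{sec-rot}

Put $\eps_0=\Lambda^{-3}$ and $\eps=\Lambda^{-7}$. We choose absolute integers $1\ll n_1\ll n_2\ll n_3\ll n_4$, each large in terms of the previous ones, and set
$$\delta_1=\Lambda^{-n_1},\qquad\delta=\Lambda^{-n_2},\qquad K=\Lambda^{n_3},\qquad\delta_2=\Lambda^{-n_4}.$$
The notation $a\preceq b$ means $a\le\Lambda^Cb$, where $C$ is absolute and \emph{does not depend on the $n_i$}. We also fix small absolute constants $c_0\ll c_1\ll1$.

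\subsection{Fast elements}

Write $\|h\|_y=d(y,yh)$. By Lemma \ref{lem-metric}(ii), for bounded $h$ this is Lipschitz in $y$ and in $h$. Moreover $\|h_1\cdots h_n\|_y\lesssim\sum\|h_j\|_y$, provided that the products $h_j\cdots h_n$ stay bounded. We call $h$ \emph{fast} at $y$ if $0<|h|\le\eps_0$ and $\|h\|_y\le\eps_0|h|$. Its \emph{direction} is the line $\R\log h$.

\begin{lemma}\label{lem-fast}
The directions of two fast elements at $y$ make an angle less than $c_0$.
\end{lemma}

\begin{proof}
Otherwise they span a plane $\mathfrak p$. Taking powers, we get $\|h\|_y\lesssim\eps_0$ on bounded parts of the two one-parameter groups. Let $v\in\mathfrak p$ with $|v|\le1$. By the Lie--Trotter formula, $e^v$ is within $O(1/n)$ of a product of $2n$ such elements. For $n\approx\eps_0^{-1/2}$ we obtain $\|e^v\|_y\lesssim\Lambda^{-3/2}$. This contradicts Theorem \ref{thm-margulis}.
\end{proof}

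For $x\in X$ and a frame $y$ over $x$, define the Lipschitz functions
$$\varrho(x)=\min_{\pi/3\le b\le2\pi/3}\|k_b\|_y\ \le\ \varpi(x)=\max_b\|k_b\|_y .$$

\begin{lemma}\label{lem-centres}
If $\varrho(x),\varrho(x')\le s$ and $\dist(x,x')\le10\eps$, then $\dist(x,x')\preceq s$.
\end{lemma}

\begin{proof}
Put $r=\dist(x,x')$. Let $h,h'$ be the corresponding rotations about $x$ and $x'$. Up to $O(r^2)$, the commutator $[h,h']$ is a translation of length $\approx r$. Conjugation by $h$ turns its direction by an angle in $[\pi/3,2\pi/3]$. Both of these elements have $\|\cdot\|_y\lesssim s$. If $r\ge Cs/\eps_0$, both are fast, contradicting Lemma \ref{lem-fast}.
\end{proof}

\subsection{Rotations of small order}

We use the following result of Liokumovich--Lishak--Nabutovsky--Rotman \cite{LLNR22}. \emph{A compact metric space of two-dimensional Hausdorff content at most $a$ admits a continuous map to a graph whose fibres have diameter at most $C\sqrt a$.}

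\begin{lemma}\label{lem-low}
Let $X_{\rm low}=\{\varpi\ge\delta_2/8\}$.
\begin{enumerate}[$(i)$]
\item For a loop $\gamma$ in $X_{\rm low}$ of length $\ell\le\delta_2^5$, there is a unique $[\gamma]\in\mathbb Q/\Z$, of denominator at most $C/\delta_2$, such that $|\rot\gamma-[\gamma]|\lesssim\ell/\delta_2^2$.
\item Let $\Sigma$ be a compact oriented surface with a Lipschitz map to $X_{\rm low}$. Suppose that the map has area at most $\delta_2^{12}$ and total boundary length at most $\delta_2^6$. Then $\sum_{\gamma\subset\partial\Sigma}[\gamma]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a frame over $x\in X_{\rm low}$. On the circle over $x$, the Lipschitz function $d(y,\cdot)$ has oscillation at least $\delta_2/8$. By Jackson's theorem, one of its Fourier coefficients, of order $1\le k\le C/\delta_2$, has size $\gtrsim\delta_2^2$. On the nearby circles, this coefficient is a $C$-Lipschitz section $s$ of the $k$-th power of the line bundle associated with $Y$. It has size $\gtrsim\delta_2^2$ on the ball of radius $c\delta_2^2$ about $x$.

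Declaring $s/|s|$ parallel defines a flat connection on $Y$ over this ball, with holonomy in $\frac1k\Z/\Z$. It differs from the connection $\{a_0=0\}$ by $O(\delta_2^{-2})$. With \eqref{eq-rot}, this proves (i). On a set of diameter at most $\delta_2^5$, two such connections differ by an exact form, because the argument of $s^{k'}/s'^{k}$ has small oscillation.

For (ii), apply the quoted theorem to the image of $\Sigma$, with the image of each boundary loop collapsed to a point. We obtain an open cover $\{U_i\}$ of $\Sigma$ without triple intersections. The images of the $U_i$ have diameter at most $\delta_2^5$, and each boundary loop lies in some $U_i$. Choose flat connections $\mathcal A_i$ on $U_i$ as above, and write $\mathcal A_i-\mathcal A_j=du_{ij}$ with $u_{ji}=-u_{ij}$. If $\{\chi_j\}$ is a partition of unity, the connections $\mathcal A_i-d(\sum_j\chi_ju_{ij})$ glue to a flat connection on $\Sigma$. Its boundary holonomies are the $[\gamma]$, so their sum vanishes.
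\end{proof}

\subsection{Rotations of large order}

A rotation of large order has a large disc about its centre. We exploit this by working on the boundary of the disc.

Write the elements of $\mathfrak g$ as triples (forward speed, sideways speed, rate of turning). Then $v_0=(1,0,1)$ moves a frame along a horocycle. Let $t_s\in G$ move a frame sideways, to its right, by the distance $s$.

\begin{definition}
A \emph{ring} is a closed piecewise $C^1$ curve $\sC=\{y(\tau)\}_{\tau\in\R/T\Z}$ of frames in the universal cover of a fibre, such that
\begin{enumerate}[(a)]
\item its \emph{error} $\sup|y^{-1}y'-v_0|$ is less than $c_1$;
\item its projection $\bar\sC$ is a Jordan curve enclosing the area $K$;
\item its \emph{size}, i.e., its diameter for $d$, is less than $\delta_1$.
\end{enumerate}
\end{definition}

Smoothing at the unit scale shows that $\bar\sC$ is $O(c_1)$-close in $C^1$ to a convex curve of curvature in $[\frac12,2]$. This has the following consequences.
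\begin{itemize}
\item $T\approx K$, by the Gauss--Bonnet formula.
\item The base points of the frames $y(\tau)t_s$, $|s|\le c$, give bi-Lipschitz coordinates $(\tau,s)$ on a collar of $\bar\sC$.
\item The endpoint at infinity of the outward normal of $y(\tau)$ moves monotonically, once around the circle.
\end{itemize}

\begin{lemma}\label{lem-ring}
Let $\sC$ be a ring of size at most $s\le\delta_1^{1/2}$.
\begin{enumerate}[$(i)$]
\item If $d(y',\sC)\le s$ and the base point of $y'$ is within $100\eps$ of $\bar\sC$, then $\dist(y',\sC)\preceq s$.
\item If $\sC'$ is another ring of size at most $s$, and $\dist(\bar\sC,\bar\sC')\le10\eps$, then the Hausdorff distance between $\bar\sC$ and $\bar\sC'$ is $\preceq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $y'=yh$, with $y=y(\tau)$, $h=t_ak_b$ and $|a|\lesssim\eps$. Then $\|h\|_y\le2s$. The element $h_0=y^{-1}y(\tau+\sqrt s)$ is fast, and its direction is within $O(c_1)$ of $\R v_0$.

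Suppose that $|b|\ge\eps_0/C$. Then some power $h^m$, with $m\lesssim1/\eps_0$, is very close to a rotation by an angle of absolute value in $[\frac12,\pi]$. So $h^mh_0h^{-m}$ is fast and has a different direction, contradicting Lemma \ref{lem-fast}. Hence $|h|\le\eps_0$. The direction of $h$ is then far from $\R v_0$, so $h$ is not fast. Therefore $|h|\le2s/\eps_0$.

(ii) Write some frame of $\sC'$ as $y(\tau)t_ak_b$, with $|a|\lesssim\eps$. The curve $\sC'(t_ak_b)^{-1}$ meets $\sC$ and has $d$-diameter $O(s)$. By (i) and connectedness, it stays within $\preceq s$ of $\sC$. Hence $\bar\sC'$ stays within $\preceq s$ of the parallel curve of height $a$. It encloses the area $K$, so it goes around this thin annulus, and $|a|\preceq s$.
\end{proof}

Call two rings \emph{equivalent} if their projections come within $10\eps$ of each other. By (ii), this is an equivalence relation. Inequivalent rings bound disjoint discs, since disjoint curves enclosing the same area cannot be nested. No non-trivial deck transformation preserves a class. In particular, the disc bounded by a ring embeds in the fibre. So $i>c_*$ near a ring, if $c_*$ was chosen small enough.

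Let $E$ be the set of classes modulo deck transformations, over all points of $B^\circ$. By Lemma \ref{lem-metric}(iii), a ring remains a ring under a short horizontal transport. This makes $E$ a Hausdorff surface, and $E\to B^\circ$ a local homeomorphism with finite fibres. The circles at infinity form a flat bundle on $E$.

For $e\in E$, let $A_e$ be the $\eps$-neighbourhood of the projections of the rings in $e$. Give $E$ a conformal metric $\varsigma$ with $\varsigma^2\approx\int_{A_e}\sigma^2dA$. In each fibre the collars $A_e$ are embedded and disjoint. By Lemma \ref{lem-metric}(i) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-gain}
\mathrm{area}(E)\preceq\kappa,\qquad\sup_{A_e}\sigma\preceq\varsigma,\qquad\frac1K\int_{A_e}\sigma\,dA\preceq K^{-1/2}\varsigma .
\end{equation}
The factor $K^{-1/2}$ is the source of the final contradiction.

The \emph{core} of $E$ is the set of classes containing a ring of size at most $\delta$ and error at most $c_1/2$. Let $E_\delta$ be the open $\delta$-neighbourhood of the core. By transport, each $e\in E_\delta$ contains a ring $\sC_e$ of size $\preceq\delta$ and error at most $2c_1/3$. This ring remains a ring along any path of length at most $\delta_1^2$. It follows that closed subsets of $E$ contained in $E_\delta$ are proper over $B^\circ$.

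Let $u$ be the signed distance to $\bar\sC_e$, and put
$$\eta=K^{-1/2}+\delta/\delta_1^2 .$$

\begin{lemma}\label{lem-height}
On the union of the collars over $E_\delta$, there is a function $\tilde u$ with $|\tilde u-u|\preceq\delta$, whose derivative is $\preceq1$ along the fibres and $\preceq\sigma+\eta\varsigma$ horizontally.
\end{lemma}

\begin{proof}
Take a path of length $\ell\le\delta_1^2$ from $e$ to $e'$ in $E_\delta$. Let $\ell(z)$ be the length of its horizontal lift starting at $z$, and write $\ell(\tau)$ for this length at the points of $\bar\sC_e$. Write the transport of $y(\tau)\in\sC_e$ as a frame of $\sC_{e'}$ times $h(\tau)=t_{a(\tau)}k_{b(\tau)}$. Apply Lemma \ref{lem-ring}(i) to $\sC_{e'}$ and to the transport of $y(\tau_2)$ multiplied by $h(\tau_1)^{-1}$. This gives
$$|a(\tau_1)-a(\tau_2)|\preceq\delta+\ell(\tau_1)+\ell(\tau_2).$$
The two curves enclose the same area, so a mean of $a(\tau)$ with weights $\approx1$ vanishes. By \eqref{eq-gain}, we get $|a(\tau)|\preceq\delta+\ell(\tau)+K^{-1/2}\ell$. Hence, by Lemma \ref{lem-metric}(iii), the transport changes $u(z)$ by $\preceq\delta+\ell(z)+K^{-1/2}\ell$.

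Let $\tilde d$ be the path distance on the union of the collars which is hyperbolic along the fibres and has horizontal density $\sigma+\eta\varsigma$. Cut any path into pieces whose lengths are at most $\delta_1^2$ in $E$ and at most $\eps$ along the fibres. The estimate above then gives $|u(z)-u(z')|\le\Lambda^C(\delta+\tilde d(z,z'))$. So we may take $\tilde u(z)=\inf_{z'}\big(u(z')+\Lambda^C\tilde d(z,z')\big)$.
\end{proof}

Let $m_e$ be the probability measure on $A_e$ proportional to $\chi_1(4\tilde u/\eps)\,dA$, and put $\nu_e=\int\nu_z\,dm_e(z)$. The transport preserves area. So \eqref{eq-nu}, \eqref{eq-gain} and Lemma \ref{lem-height} give
\begin{equation}\label{eq-dnu}
\|d\nu_e\|\preceq\eta\qquad\text{on }(E_\delta,\varsigma).
\end{equation}
Let $x_1(e)$ be the barycentre of $m_e$. It lies within bounded distance of the disc bounded by $\bar\sC_e$. Every point of the convex hull of $A_e$ is within $\log K+C$ of $A_e$, so $\sigma\le K^C\varsigma$ there. Hence $x_1:E_\delta\to X$ is $K^C$-Lipschitz.

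\begin{lemma}\label{lem-bdry}
Let $\gamma$ be a loop in $E_\delta$ based at $e$, of length $\ell\le\delta_2^{10}$. Put $n=\lfloor K^{1/4}/\ell\rfloor$.
\begin{enumerate}[$(i)$]
\item $\|\gamma^j_*\nu_e-\nu_e\|\preceq\delta$ for $0\le j\le n$.
\item If $e$ is not in the core, then $\rot\gamma$ is within $O(1/n)$ of a rational number of denominator at most $K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\sC=\sC_e$. Start from $y_0=y(\tau)t_a$ with $|a|\le\eps/3$, and let $y_j$ be its transport along $\gamma^j$. Count the length travelled during the first $n$ turns, as long as the base point stays within $\eps/2$ of $\bar\sC$. By \eqref{eq-gain} and the preservation of area, its mean over $(\tau,a)$ is $\preceq n\ell K^{-1/2}\le K^{-1/4}$. So this length is at most $\delta^3$, except for a proportion $\delta$ of the starting points. Call the remaining points good.

For a good point, Lemma \ref{lem-ring} shows by induction on $j\le n$ that $y_jt_{-a}$ lies within $\preceq\delta$ of $\sC$. In particular the orbit never leaves the collar, and its total length is at most $\delta^3$.

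By Lemma \ref{lem-ring}(i), an isometry carrying one frame of $\sC$ to another carries the adjacent unit arc of $\sC$ to within $\preceq\delta$ of $\sC$. So $u$ is constant up to $\preceq\delta$ on the projection of $\sC t_a$, and hence along good orbits. Assertion (i) now follows from \eqref{eq-nu} and the preservation of area.

(ii) Fix a good orbit. By the pigeonhole principle, two of its first $K^2$ frames, say $y_j$ and $y_{j+k}$, are at distance at most $\delta^3$. Put $y'_m=y_{j+mk}t_{-a}$, for $0\le m\le n/2k$. By Lemma \ref{lem-metric}(iii), consecutive $y'_m$ are at distance $O(\delta^3)$. Lift their $\tau$-coordinates to $\R$ with small steps.

Suppose first that these lifts stay in an interval of length $2T$. The transport along $\gamma^k$ has length $\preceq K^2\ell$ at every point of the collar. So it induces a map of the $\tau$-circle. If we identify this circle with the circle at infinity by the outward normals, the induced map is within $1$ of the monodromy of $\gamma^k$. Choose compatible lifts of the two maps. Along our orbit the same comparison holds for all the powers $\gamma^{mk}$, by Lemma \ref{lem-metric}(ii), since the total length is at most $\delta^3$. Thus $\lfloor n/2k\rfloor$ iterates of the lifted monodromy move some point by a bounded number of turns. Hence $\dist(k\rot\gamma,\Z)\lesssim k/n$, as required.

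Otherwise the $y'_m$ go around $\sC$. We show that $e$ is then in the core. Select a cyclic sequence of them with $\tau$-spacing $\approx\delta^{3/2}$. The quotients of consecutive frames are fast at $y(\tau)$. By Lemma \ref{lem-fast}, their directions are within $c_0$ of one line $\R v$, where $v=v_0+O(c_1)$. Join the frames by arcs of one-parameter groups. We obtain a closed curve of $d$-diameter $O(\delta^{3/2})$, whose projection is a graph in the collar.

Multiply this curve on the right by some $t_s$ with $|s|\preceq\delta$, so that it encloses the area $K$. Then multiply it by a small rotation and reparametrize, so that
$$y^{-1}y'=(1,0,\varkappa)+O(c_0)$$
for a constant $\varkappa$. Let $T'$ be the period. The Gauss--Bonnet formula gives $(\varkappa+O(c_0))T'=2\pi+K$. The isoperimetric inequality gives $K\le(1+O(c_0))T'$. So $\varkappa\le1+O(c_0)$. On the other hand, the endpoint of the inward normal turns once around the circle in the positive sense, and its speed is a positive multiple of $\varkappa-1+O(c_0)$. So $\varkappa\ge1-O(c_0)$. The new curve is therefore a ring in the class $e$, of size at most $\delta$ and of error $O(c_0)\le c_1/2$.
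\end{proof}

\section{The lower bound on the volume}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\kappa<\Lambda^{-n_5}$, for an absolute integer $n_5\gg n_4$. We will show that
\begin{equation}\label{eq-goal}
\dist\big(\kappa,\tfrac12\Z\big)\le\kappa/2,
\end{equation}
which is absurd.

\emph{Step 1: the surface of centres.} In the universal cover of a fibre, consider the set $\{\varrho<2\delta_2\}$. By Lemma \ref{lem-centres}, it splits into \emph{clusters} of diameter $\preceq\delta_2$, which are at least $10\eps$ apart. This applies to deck translates too, so $i\ge\eps$ on the clusters. The clusters meeting $\{\varrho<\delta_2\}$, taken modulo deck transformations, form a Hausdorff surface $E'$, locally homeomorphic over $B^\circ$.

Give $E'$ a metric comparable to $\sigma$ on each cluster. Then $\mathrm{area}(E')\preceq\kappa$. The barycentre of $(2\delta_2-\varrho)\,dA$ on a cluster defines a $\delta_2^{-C}$-Lipschitz map $x_0:E'\to X$. Let $\bar\varrho$ and $\bar\varpi$ be the infima over a cluster of $\varrho$ and of $\min(\varpi,\delta_2)$. These are $C$-Lipschitz functions on $E'$.

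\emph{Step 2: cutting.} The Weil--Petersson area of $B^\circ$ is finite. So there are circles shrinking to its punctures whose Weil--Petersson lengths tend to $0$. Remove the discs they bound, and restrict $E$ and $E'$ to the remaining compact surface. From now on $o(1)$ refers to this shrinking, with $f$ fixed. The parts of $E$ and $E'$ over the circles have length $o(1)$. Define the compact surfaces
$$\Sigma_0=\{\bar\varrho\le s_0\}\subset E',\qquad\Sigma_1=\{\text{distance to the core}\le s_1\}\subset E,\qquad\Sigma_2=\{\bar\varpi\le s_2\}\subset\Sigma_0 .$$
Here $s_0\in(\frac{\delta_2}2,\delta_2)$, $s_1\in(\frac\delta2,\delta)$ and $s_2\in(\frac{\delta_2}4,\frac{\delta_2}3)$. We smooth the three functions slightly and use the coarea formula. We can then choose regular levels which miss the parts over the circles, such that the level set has length $\preceq\kappa/\delta$ for $\Sigma_1$, and $\preceq\kappa/\delta_2$ for $\Sigma_0$ and $\Sigma_2$. Each boundary loop is either a \emph{level loop}, or an \emph{end loop} lying over one of the circles. Put
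$$\Theta_j=\sum_{\gamma\subset\partial\Sigma_j}\rot\gamma\in\R/\Z .$$

\emph{Step 3: the end loops of $\Sigma_0$.} Fix a puncture and a stable fibre over it. Let $\phi$ be the standard generator of the stabilizer of this fibre. As the circle shrinks, the parts $\{i\ge\eps/10\}$ of the fibres converge to the corresponding part of the stable fibre. On them, the transport along the circle has length $o(1)$, so it is $(1+o(1))$-bi-Lipschitz at all times. The limit has no Killing fields. Hence the monodromy is $o(1)$-close to $\phi^{-1}$, and the same holds on frames.

Take an end loop of $\Sigma_0$ which covers the circle $k$ times. The finite group $\langle\phi^k\rangle$ preserves a cluster up to $o(1)$. So it fixes a point $p$ within $\preceq\delta_2$ of the cluster. Every power of $\phi$ fixing $p$ preserves the cluster in the same sense. Thus $\phi^k$ generates $Q_p$, and the loop has rotation number $\pm\theta_p+o(1)$, with a sign independent of $p$. Different end loops give different orbits.

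Conversely, suppose $2\theta_p\ne0$. Then an element of $Q_p$ rotates by an angle in $[\pi/3,2\pi/3]$. So $\varrho=o(1)$ near $p$, and $p$ arises from an end loop. By Lemma \ref{lem-cong},
\begin{equation}\label{eq-ends}
\sum_{\text{end loops of }\Sigma_0}\rot\gamma\equiv\pm\kappa+o(1)\pmod{\tfrac12\Z}.
\end{equation}

\emph{Step 4: comparing $\Sigma_0$ and $\Sigma_1$.} Suppose $\varpi(x)<\delta_2$. By Lemma \ref{lem-metric}(ii), the round circle of area $K$ about $x$, with its tangent frames, is a ring of size at most $K^C\delta_2\le\delta$. Its class lies in the core. Two such rings are equivalent exactly when their centres lie in one cluster. This embeds $\Sigma_2$ in $\Sigma_1$.

For $j=0,1$, the map $x_j$ sends the closure of $\Sigma_j\setminus\Sigma_2$ into $X_{\rm low}$. For $j=0$ this follows from the definition of $\bar\varpi$. For $j=1$, suppose $\varpi(x_1(e))<\delta_2/8$. The round disc of area $K$ about $x_1(e)$ meets the disc of $e$. So the two rings are equivalent, and $e$ lies in the interior of $\Sigma_2$ relative to $\Sigma_1$.

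Both maps have area and boundary length at most $\delta_2^{-C}\kappa+o(1)$. So Lemma \ref{lem-low}(ii) applies to the closures of $\Sigma_0\setminus\Sigma_2$ and $\Sigma_1\setminus\Sigma_2$. On $\Sigma_2$ the maps $x_0$ and $x_1$ are homotopic. Hence they assign the same $\rot\gamma$ to its boundary loops, and the same $[\gamma]$ to its level loops.

Let $\Theta_j'$ be obtained from $\Theta_j$ by replacing $\rot\gamma$ with $[\gamma]$ for each level loop. For end loops outside $\Sigma_2$, we have $\rot\gamma=[\gamma]+o(1)$. Therefore
$$\Theta_0'=\Theta_2'+o(1)=\Theta_1'+o(1).$$
A level loop $\gamma$ of $\Sigma_0$ has $2[\gamma]=0$. Indeed, otherwise a power of $\gamma$, of exponent at most $C/\delta_2$, would give $\varrho(x_0)<\delta_2/2$ on $\gamma$. So \eqref{eq-ends} yields
\begin{equation}\label{eq-theta}
\Theta_1'\equiv\pm\kappa+o(1)\pmod{\tfrac12\Z}.
\end{equation}

\emph{Step 5: estimating $\Theta_1'$.} A level loop $\gamma$ of $\Sigma_1$, of length $\ell$, lies outside the core. By Lemma \ref{lem-bdry}(ii) and the uniqueness in Lemma \ref{lem-low}(i), we have $|\rot\gamma-[\gamma]|\lesssim K^{-1/4}\ell$. The lengths $\ell$ add up to $\preceq\kappa/\delta$, so
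$$|\Theta_1-\Theta_1'|\preceq K^{-1/4}\kappa/\delta .$$
Now apply Lemma \ref{lem-MW} to the measures $\nu_e$ on $\Sigma_1$. By \eqref{eq-gain} and \eqref{eq-dnu}, the area term is $\preceq\eta^2\kappa$, and the end loops contribute $o(1)$. By Lemma \ref{lem-bdry}(i), a level loop contributes $\preceq(K^{-1/4}+\delta\eta)\ell$. We combine these estimates with \eqref{eq-theta} and let the circles shrink. The result is
$$\dist\big(\kappa,\tfrac12\Z\big)\ \preceq\ \big(\eta+K^{-1/4}/\delta\big)\kappa\ =\ \big(K^{-1/2}+\delta/\delta_1^2+K^{-1/4}/\delta\big)\kappa .$$
The exponent implicit in $\preceq$ does not depend on the $n_i$. So \eqref{eq-goal} follows from $n_1\ll n_2\ll n_3$.

Hence $\kappa\ge\exp(-n_5L^{3/4})$. This is \eqref{eq-main}, since $L\lesssim\log g$ for $g\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(i) We have $12\lambda(f)=\kappa(f)+\delta(f)\ge\kappa(f)$.

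(ii) By \cite[Corollary 1.4]{GHL26}, a foliation on an irregular surface with $0<\vol(\sF)<1/6$ is induced by the Albanese fibration. Now apply Theorem \ref{thm-main}.

(iii) Let $n$ be the order of the group. Birationally, $f$ is a base change of degree $n$ of the quotient fibration. The latter therefore has genus $g$ and modular invariant $\vol(\sF)/n$. Apply Theorem \ref{thm-main} to it.
\end{proof}

\end{document}
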